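# $L$-convex-concave sets and a short proof of $L$-duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khovanskii and Novikov proved that the $L$-dual of an $L$-convex-concave subset of $\mathbb RP^n$ is $L^*$-convex-concave, and that their version of Arnold's hypothesis holds for both sets or for neither. We encode such a set by a function of two vectors, sublinear in each. The duality exchanges the two vectors, and the theorem follows. The same function gives short proofs of their results on four sections, on octagonal sections, and on lines in convex-concave subsets of $\mathbb RP^3$.

## Introduction

### Convex-concave sets and the Main Hypothesis

A subset of $\mathbb RP^n$ is *convex* if it is a nonempty convex subset of some affine chart. Fix a projective subspace $L$ with $0\le\dim L\le n-1$. A *fiber* is a subspace containing $L$ as a hyperplane. A *center* is a hyperplane of $L$, empty if $L$ is a point.

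Following [KN1], a closed set $A$ disjoint from $L$ is called *$L$-convex-concave* if

1. the section $A\cap N$ is convex for every fiber $N$;
2. for every center $T$, the projection of $A$ to $\mathbb RP^n/T$ has an open convex complement.

**Example.** Split the homogeneous coordinates into two groups, $[w:y]$. The solid quadric $|w|\le|y|$ is convex-concave with respect to $L=\{y=0\}$.

Khovanskii and Novikov introduced these sets to study a question of Arnold on hypersurfaces with nondegenerate second fundamental form. They proposed the following version of that question.

**The Main Hypothesis.** *An $L$-convex-concave set contains a projective subspace of dimension $n-1-\dim L$.*

### The duality theorem

For a subspace $M$, let $M^*\subset(\mathbb RP^n)^*$ be the set of hyperplanes containing $M$. For a subset $X$ of a projective space, let $X^\vee$ be the set of hyperplanes of that space which miss $X$. The *$L$-dual* $A_L^\perp$ consists of the hyperplanes that meet $A\cap N$ for every fiber $N$. The main result of [KN1] is the following.

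**Theorem 1.** *Let $A$ be $L$-convex-concave.*

*(a) The set $A_L^\perp$ is $L^*$-convex-concave.*

*(b) $(A_L^\perp)^\perp_{L^*}=A$.*

*(c) A subspace $M$ of dimension $n-1-\dim L$ lies in $A$ if and only if $M^*$ lies in $A_L^\perp$. Thus the Main Hypothesis holds for $A$ exactly when it holds for $A_L^\perp$.*

*(d) If $B$ is the complement of the projection of $A$ from a center $T$, then $A_L^\perp\cap T^*=B^\vee$. If $N$ is a fiber, the complement of the projection of $A_L^\perp$ from $N^*$ is $(A\cap N)^\vee$, taken in $N$.*

The proof in [KN1, §§1–3], the only earlier one I know, develops separability hulls and a projective polarity. It then describes in turn the sections, the projections and the dual of $A_L^\perp$. Here all four assertions are read from one formula. The only fact quoted in the proof is the correspondence between compact convex sets and their support functions.

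Support functions of sections appear in [KN1, §4] for another purpose, and the concavity of sections in the Minkowski sense is noted in the introduction there. Functions sublinear in each of two vectors, and the adjoint obtained by exchanging the vectors, come from Ioffe's theory of *fans* [Io]. The point of the present proof is that convex-concave sets are odd fans with compact values, and that $L$-duality is this adjoint.

### The three-dimensional case

The paper [KN1] also announces the Main Hypothesis for $\mathbb RP^3$ and supplies one step of its proof. The rest, in [KN2], uses the theorems of Helly and Browder and an analysis of six combinatorial types of five half-planes. We give a complete proof without these tools.

From [KN2] we keep the idea of taking a best approximating line and moving it towards a line that meets it. The monotonicity argument replacing the case analysis was suggested by the $T_4$-configurations of rank-one convexity [Sz].

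In our coordinates the Main Hypothesis asks for a linear selection of a subadditive set-valued map. Protasov [Pr] determined the pairs of spaces for which every continuous subadditive map with compact convex values has one. I know that paper only from its abstract, so I claim no priority for the argument in dimension three.

### Plan of the paper

Theorem 1 is proved in §§1–2, and the later sections are supplements. In §3 we treat the nonclosed sets also allowed in [KN1]. In §4 we obtain the results on four sections and on octagons, and in §5 the three-dimensional case. The auxiliary results of [KN1] on pointed sections and surgeries are not needed, and we do not revisit its description of the dual by Euler characteristics.

## §1. The support function of a convex-concave set

A function $f:\mathbb R^m\to\mathbb R$ is *sublinear* if it is positively homogeneous and subadditive. Recall [Ro, §13] that $f(x)=\max_{w\in K}\langle x,w\rangle$ defines a bijection between nonempty compact convex sets $K$ and sublinear functions $f$. Its inverse is $K=\{w:\langle x,w\rangle\le f(x)\text{ for all }x\}$.

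Write points of $\mathbb RP^n$ as $[w:y]$, with $w\in\mathbb R^p$ and $y\in\mathbb R^q$, so that $L=\{y=0\}$. The fibers are the spans $N_y$ of $L$ and $[0:y]$, where $y\ne0$. The map $w\mapsto[w:y]$ identifies $\mathbb R^p$ with the affine space $N_y\setminus L$. The centers are $T_x=\{[w:0]:\langle x,w\rangle=0\}$, where $x\ne0$, and the projection from $T_x$ is
$$[w:y]\mapsto[\langle x,w\rangle:y]\in\mathbb RP^q.$$

**Lemma 1.** *Let $f:\mathbb R^q\to\mathbb R$ be positively homogeneous, with $f(y)+f(-y)\ge0$. Put*
$$E=\{(s,y):-f(-y)\le s\le f(y)\}.$$
*The set $B=\{[s:y]:(s,y)\notin E\}$ is open and convex if and only if $f$ is sublinear.*

*Proof.* The complement of $E$ is the disjoint union of $C=\{s>f(y)\}$ and $-C$.

If $f$ is sublinear, then $C$ is open and convex, and $f\ge\langle v,\cdot\rangle$ for some $v$. So $B$ lies in the chart $s-\langle v,y\rangle=1$, where it is a section of $C$.

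If $B$ is convex, then $C\cup(-C)=C'\cup(-C')$ for a convex cone $C'$ containing $(1,0)$. Together with $(s,y)$, this cone contains $(s+t,y)$ for all $t\ge0$. It does not contain $(f(y),y)\in E$, so $s>f(y)$. Hence $C'\subset C$, and therefore $C'=C$. Thus $f$ is convex, and so sublinear. ∎

**Definition.** A function $h:\mathbb R^p\times\mathbb R^q\to\mathbb R$ is *admissible* if it is sublinear in each variable and $h(-x,-y)=h(x,y)$.

**Proposition 1.** *The $L$-convex-concave sets are exactly the sets*
$$A=\{[w:y]:\ \langle x,w\rangle\le h(x,y)\text{ for all }x\}\tag{1}$$
*with $h$ admissible.*

*Proof.* Let $A$ be a closed set that misses $L$ and has convex sections. Put $K(y)=\{w:[w:y]\in A\}$ for $y\ne0$, and $K(0)=\{0\}$. These sets are compact and convex, and $K(ty)=tK(y)$ for all real $t$. So (1) holds with
$$h(x,y)=\max_{w\in K(y)}\langle x,w\rangle,$$
and $h$ has every property of an admissible function except possibly subadditivity in $y$.

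Conversely, for any function with those properties, (1) is a well-defined set. It misses $L$ because $h(x,0)=0$, and its sections are the compact convex sets $K(y)$ with support functions $h(\cdot,y)$.

It remains to match condition 2 with subadditivity in $y$. We have
$$\langle x,K(y)\rangle=[-h(x,-y),\,h(x,y)].\tag{2}$$
Thus the complement of the projection of $A$ from $T_x$ is the set $B$ of Lemma 1 for $f=h(x,\cdot)$. The lemma gives the required equivalence. Finally, for admissible $h$ each $h(x,\cdot)$ is continuous, so the set (1) is closed. ∎

## §2. $L$-duality exchanges the variables

Denote the hyperplane $\langle x,w\rangle=\langle v,y\rangle$ by $[v:x]$. Then $L^*=\{x=0\}$, and the notation is symmetric under the exchange $(w,y)\leftrightarrow(v,x)$.

*Proof of Theorem 1.* Write $A$ in the form (1). The hyperplane $[v:x]$ meets $A\cap N_y$ exactly when $\langle v,y\rangle$ lies in the interval (2). The lower bound for $y$ is equivalent to the upper bound for $-y$. Therefore
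$$A_L^\perp=\{[v:x]:\ \langle v,y\rangle\le h(x,y)\text{ for all }y\}.\tag{3}$$
This is (1) with the variables exchanged. Admissibility is symmetric, so Proposition 1 gives (a). Exchanging the variables again gives (b).

For (c), either inclusion forces $M\cap L=\emptyset$, since for these dimensions this is equivalent to $M^*\cap L^*=\emptyset$. So $M$ is the graph $w=\Phi y$ of a linear map, and $M^*$ is the graph $v=\Phi^{\mathsf T}x$. By (1) and (3), both inclusions say that
$$\langle x,\Phi y\rangle\le h(x,y)\quad\text{for all }x,y.\tag{4}$$

For (d), a hyperplane of $\mathbb RP^n/T_x$ that misses $B$ must avoid $[1:0]\in B$, so it has the form $s=\langle v,y\rangle$. Such a hyperplane misses $B$ exactly when $\langle v,y\rangle$ lies in (2) for all $y$, that is, when $[v:x]\in A_L^\perp$.

The projection from $N_y^*$ sends $[v:x]$ to its trace $\langle x,w\rangle=s$ on $N_y$, where $s=\langle v,y\rangle$. By (2) applied to $A_L^\perp$, the image of $A_L^\perp$ is given by $-h(-x,y)\le s\le h(x,y)$. By (2) applied to $A$, these are exactly the hyperplanes of $N_y$ that meet $A\cap N_y$. ∎

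**Example.** The quadric $|w|\le|y|$ has $h=|x||y|$, and its dual is $|v|\le|x|$.

## §3. Separable sets

A set $X$ is *separable* if every point outside $X$ lies on a hyperplane missing $X$. The duality is stated in [KN1, §3] under separability assumptions as well. To cover this case, we use the set $\langle x,K(y)\rangle$ in place of its endpoint $h(x,y)$.

**Proposition 2.** *Suppose that $A$ misses $L$, and that its sections by fibers and the complements of its projections from centers are separable. Then $A_L^\perp$ has the same properties relative to $L^*$, and (b)–(d) hold.*

*Proof.* A hyperplane containing $L$ meets some fiber only in $L$, so $A_L^\perp$ misses $L^*$. Below, $x$ and $y$ are nonzero. Define $K(y)$ as before and put $K'(x)=\{v:[v:x]\in A_L^\perp\}$. Consider the identities
$$
\begin{aligned}
I(x,y)&=\langle x,K(y)\rangle,&\qquad K'(x)&=\{v:\langle v,y\rangle\in I(x,y)\text{ for all }y\},\\
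I(x,y)&=\langle K'(x),y\rangle,& K(y)&=\{w:\langle x,w\rangle\in I(x,y)\text{ for all }x\}.
\end{aligned}
$$
The first row defines $I$ and $A_L^\perp$. The lower left identity says that each projection is a union of hyperplanes, that is, has a separable complement. The lower right one says that the sections are separable.

Exchanging the variables exchanges the rows. This proves the first assertion and (b). Both inclusions in (c) mean that $\langle x,\Phi y\rangle\in I(x,y)$ for all $x,y$. The two identities involving $K'$ are the two assertions of (d). ∎

**Remark.** The condition of *coseparability* in [KN1] asks that the complements be affinely separable, that is, intersections of open half-spaces in an affine chart. This too is preserved, because in the setting of Proposition 2 it is equivalent to a symmetric condition: every $I(x,y)$ is a nonempty interval.

Indeed, a convex complement meets each line through $[1:0]$ in a proper connected subset containing that point, so $I(x,y)$ is a nonempty interval. Conversely, suppose that every $I(x,y)$ is one. By the lower left identity, the complement is the image of the cone $\{s>\langle v,y\rangle\text{ for all }v\in K'(x)\}$. This is an intersection of open half-spaces in the chart $s-\langle v_0,y\rangle=1$, for any $v_0\in K'(x)$.

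## §4. Four sections and octagons

From now on $A$ is $L$-convex-concave. Support functions add under Minkowski addition, so subadditivity of $h$ in $y$ means that
$$K(y+y')\subset K(y)+K(y').\tag{5}$$
The next statement is obtained in [KN1, KN2] from Browder's fixed point theorem. Strict separation of two disjoint compact convex sets suffices.

**Proposition 3 (four sections).** *If $\dim L=n-2$, then any four sections of $A$ by fibers are met by a line disjoint from $L$.*

*Proof.* Here $q=2$. Given pairwise nonproportional $y_1,\dots,y_4$, we need a linear map $\Phi$ with $\Phi y_i\in K(y_i)$ for all $i$. For $j=3,4$, consider the compact convex set
$$S_j=\{\Phi:\Phi y_i\in K(y_i)\text{ for }i=1,2,j\}.$$

Write $y_1=\alpha y_2+\beta y_3$. By (5), $K(y_1)\subset\alpha K(y_2)+\beta K(y_3)$. Hence $\Phi y_1$ takes every value in $K(y_1)$ as $\Phi$ runs over $S_3$. Likewise $\Phi y_2$ takes every value in $K(y_2)$ as $\Phi$ runs over $S_4$.

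If $S_3\cap S_4=\emptyset$, some linear functional $\langle x_1,\Phi y_1\rangle+\langle x_2,\Phi y_2\rangle$ is strictly smaller on $S_3$ than on $S_4$. Choose $\Phi\in S_3$ at which the first term equals $\max\langle x_1,K(y_1)\rangle$. Choose $\Phi'\in S_4$ at which the second equals $\min\langle x_2,K(y_2)\rangle$. Each term is at least as large at $\Phi$ as at $\Phi'$, a contradiction. ∎

Now let $\dim L=1$ and fix four points of $L$. They define four directions in each affine plane $N\setminus L$. The *circumscribed octagon* of $A\cap N$ is the intersection of the narrowest closed strips in these directions containing $A\cap N$. It may be degenerate.

**Corollary (octagons).** *Some subspace of dimension $n-2$ meets every fiber at a point of the circumscribed octagon.*

*Proof.* Write the four points as $T_{x_1},\dots,T_{x_4}$. Proposition 3 for $A_L^\perp$ gives a linear map $\Psi$ with $[\Psi x_i:x_i]\in A_L^\perp$. This means that $\langle x_i,\Psi^{\mathsf T}y\rangle\in\langle x_i,K(y)\rangle$ for all $i$ and $y$. Take the graph of $\Psi^{\mathsf T}$. ∎

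If the sections equal their octagons, this graph lies in $A$, which is the theorem of [KN1, §5]. In general it meets every supporting half-plane of a section whose boundary has one of the four directions. This is the last theorem of [KN1, §6].

## §5. Lines in convex-concave subsets of $\mathbb RP^3$

Let $p=q=2$. By (4), a line in $A$ is a bilinear form lying below $h$. We first study the points of contact of a best approximation.

**Lemma 2.** *Let $h_0$ be admissible on $\mathbb R^2\times\mathbb R^2$, let $\varepsilon>0$, and suppose that $g=h_0+\varepsilon|x||y|\ge0$. If $g$ vanishes at pairs of unit vectors $(x_1,y_1),\dots,(x_m,y_m)$, then there are linear functions $\xi,\eta$ with $\xi(x_i)\eta(y_i)>0$ for all $i$.*

*Proof.* The function $g(\cdot,y_i)$ is strictly subadditive on nonproportional vectors. So for $t>0$ and $x\notin\mathbb Rx_i$,
$$0\le g(x+tx_i,y_i)<g(x,y_i),\qquad g(-x,y_i)<g(-x-tx_i,y_i).\tag{6}$$
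Also $g(-x_i,y_i)=g(-x_i,y_i)+g(x_i,y_i)\ge2\varepsilon$. Hence $x_i$ is the only unit zero of $g(\cdot,y_i)$. Symmetrically, $y_i$ is the only unit zero of $g(x_i,\cdot)$.

Changing both signs in a pair affects neither the hypothesis nor the conclusion. After discarding repetitions up to sign, we may therefore assume that no two $x_i$ are proportional, and no two $y_i$.

Consider the ratio
$$r(x,y)=\frac{g(x,y)}{g(-x,y)}=\frac{g(x,y)}{g(x,-y)},$$
which is unchanged by positive rescaling of either variable. By (6), for $x\notin\mathbb Rx_i$ the value $r(x,y_i)$ strictly decreases when a positive multiple of $x_i$ is added to $x$. The symmetric statement holds for $r(x_i,y)$.

We use induction on $m$, the case $m=1$ being clear. Choose the smallest of the numbers $r(\pm x_k,\pm y_l)$ with $k\ne l$. After changing signs of pairs, it is $r(x_j,y_i)$. The segment $[x_i,x_j]$ meets no line $\mathbb Rx_k$ with $k\ne i,j$, since otherwise one of $r(\pm x_k,y_i)$ would be smaller. Likewise $[y_i,y_j]$ meets no line $\mathbb Ry_k$ with $k\ne i,j$, since otherwise one of $r(x_j,\pm y_k)$ would be smaller.

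By induction, choose $\xi,\eta$ that work for all indices other than $j$. If $\xi$ vanishes at a point $u\in[x_i,x_j]$, then $u\ne x_i$ and $\xi=c\det(u,\cdot)$. Keeping $c$ fixed, slide $u$ away from $x_i$ along the line of this segment until it has just passed $x_j$. It meets no line $\mathbb Rx_k$ with $k\ne j$, so the signs of those $\xi(x_k)$ do not change.

We may thus assume that $\xi$ has no zero on $[x_i,x_j]$, and likewise that $\eta$ has none on $[y_i,y_j]$. Then $\xi(x_j)\eta(y_j)$ has the sign of $\xi(x_i)\eta(y_i)$, which is positive. ∎

**Theorem 2** ([KN2]). *If $L\subset\mathbb RP^3$ is a line, every $L$-convex-concave set contains a line.*

*Proof.* Expanding $x$ and $y$ in a basis gives $h\le C|x||y|$. With subadditivity, this shows that $h$ is locally Lipschitz. For a bilinear form $b$, put
$$e(b)=\max_{|x|=|y|=1}\bigl(b(x,y)-h(x,y)\bigr).$$
This continuous function tends to $+\infty$ as $\|b\|\to\infty$, so it attains its minimum $\varepsilon$ at some $b$. If $\varepsilon\le0$, then $b\le h$, and (4) gives a line in $A$.

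Suppose that $\varepsilon>0$, and let $Z$ be the compact set where the maximum defining $e(b)$ is attained. Lemma 2 applies to $g=h-b+\varepsilon|x||y|$. It shows that no convex combination of the tensors $x\otimes y$, with $(x,y)\in Z$, is zero. Their convex hull is compact, so some bilinear form $b'$ is positive on $Z$.

We finish with the usual perturbation from Chebyshev approximation. At unit pairs where $b'>0$, we have $b-tb'-h<\varepsilon$ for every $t>0$. The remaining unit pairs form a compact set disjoint from $Z$, so the same inequality holds there for small $t>0$. Hence $e(b-tb')<\varepsilon$, a contradiction. ∎
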